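\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zt}{\mathbb{Z}[t,t^{-1}]}

\title{A short proof of Sivek's theorem on the contact homology of Legendrian $m(10_{132})$ knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sivek showed that one $tb$-maximizing Legendrian $m(10_{132})$ has zero contact homology and that another, with the same classical invariants, does not. We give a short proof in which all disks are counted by hand. Vanishing follows from four disks, whatever their signs. Nonvanishing follows from the product rule for rational functions in characteristic two.
\end{abstract}

\section{Introduction}

The contact homology of a Legendrian knot $K$ in the standard contact $S^3$ is the homology of its Chekanov--Eliashberg algebra $(Ch(K),\partial)$. It is a Legendrian isotopy invariant, both over $\FF=\mathbb{Z}/2\mathbb{Z}$ \cite{Chekanov} and over $\Zt$ \cite{ENS}, and it is zero for every stabilized knot.

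Its vanishing is nevertheless not governed by the Thurston--Bennequin invariant. Shonkwiler and Vela-Vick \cite{SV} found knots with nonzero contact homology whose $tb$ is not maximal, and Sivek then found the opposite behavior.

\begin{thm*}[Sivek \cite{Sivek}]
The knot type $m(10_{132})$ contains two non-isotopic Legendrian knots $K_1$ and $K_2$, with maximal $tb$ and equal rotation numbers, such that the contact homology of $K_1$ is zero and that of $K_2$ is nonzero. Both assertions hold over $\Zt$ and over $\FF$.
\end{thm*}

We use the same knots as \cite{Sivek}, namely the plat closures of the words
\begin{align*}
K_1:&\quad 6,7,4,3,7,5,3,6,4,2,5,1,3,2,5,2,4,6,2,\\
K_2:&\quad 4,5,3,5,3,2,4,1,3,2,4,2,5,1,3,2,4,4,3,5,4,2.
\end{align*}
We also quote the same two facts about them. They are plat forms of representatives of $m(10_{132})$ with $(tb,r)=(-1,0)$ from the atlas of Chongchitmate and Ng \cite{atlas}, and the maximal $tb$ in this knot type is $-1$, by Ng \cite[Proposition 2]{Ng-tb}. What has to be proved is the statement about contact homology.

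The only earlier proof we know is the original one, which starts from differentials computed by machine. For $K_1$ it constructs a primitive of $1$, keeping track of signs. For $K_2$ it simplifies the characteristic algebra, passes to a quotient, and eliminates generators to reach an algebra with three generators and four relations. It then represents that algebra by block operators built from four auxiliary maps.

Our proof is in Section \ref{sec:examples}. For $K_1$ we remove eight crossings by Reidemeister moves. The three relations behind Sivek's primitive then say that a left invertible class times a right invertible class is zero, so no signs or gradings need be found. For $K_2$ we let $Ch(K_2)$ act directly on the field $\FF(z)$, through multiplication, the Frobenius map and the Cartier operator, and the relations follow from the product rule. This action is the main new ingredient. The idea of acting on a space $V\cong V\oplus V$ comes from \cite{SV,Sivek}, and our choice of generators to set to zero is modelled on Sivek's quotient. No nonzero finite-dimensional space would do \cite[Section 3]{Sivek}.

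The appendices derive by hand every differential that we use, so no computation from \cite{Sivek} is assumed.

\section{The two $m(10_{132})$ knots}\label{sec:examples}

We read fronts from left to right and number their strands from the top. The letter $k$ denotes a crossing of strands $k$ and $k+1$, said to be at \emph{level} $k$, and $L_k$ denotes a left cusp which creates strands $k$ and $k+1$. In each plat we label first the crossings, from left to right, and then the right cusps, from top to bottom, by $x_1,x_2,\dots$.

In all our fronts the right cusps lie on one vertical line, so $Ch(K)$ has the following description \cite[Sections 2.2--2.4]{Ng-comp}. It is the free unital algebra on the crossings and right cusps. A \emph{disk} at a generator $q$ is an embedded disk bounded by two paths in the front which run leftward from $q$ to a common left cusp. At each crossing where one of the paths turns, the disk must cover exactly one quadrant. The \emph{word} of the disk is the product of these corners, taken counterclockwise starting after $q$. Then $\partial q$ is the sum of the words of the disks at $q$, plus $1$ if $q$ is a right cusp. Over $\Zt$ each of these terms carries a coefficient $\pm t^n$. The graded Leibniz rule extends $\partial$ to products.

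The homology is a unital ring, so it is zero exactly when $\partial x=1$ has a solution. A solution over $\Zt$ gives one over $\FF$ on setting $t=1$ and reducing modulo $2$. Since contact homology is an isotopy invariant, the theorem follows from the two propositions below.

\subsection{The vanishing knot}

\begin{prop}
The contact homology of $K_1$ over $\Zt$ is zero.
\end{prop}

\begin{proof}
Slide $x_{11}$ to the left of $x_{10}$, and slide the left cusps to the right. After this planar isotopy the front reads
\[
L_1,\ (L_3,2,3),\ (L_1,2,1),\ 5,3,1,4,2,3,\ (L_1,2,1,3,2),\ 5,2,4,6,2,
\]
followed by the right cusps $x_{20},\dots,x_{23}$. The second Legendrian Reidemeister move replaces $(L_k,k\pm1,k)$ by $L_{k\pm1}$. Four such moves remove the crossings in parentheses and leave
\begin{equation}\label{eq:front}
L_1,\ L_2,\ L_2,\
\underset{x_5}{5},\ \underset{x_6}{3},\ \underset{x_7}{1},\
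\underset{x_8}{4},\ \underset{x_9}{2},\ \underset{x_{11}}{3},\
L_3,\
\underset{x_{15}}{5},\ \underset{x_{16}}{2},\ \underset{x_{17}}{4},\
\underset{x_{18}}{6},\ \underset{x_{19}}{2}.
\end{equation}
By Appendix \ref{app:K1}, this front has no disks at $x_6,x_7,x_{16},x_{17},x_{19}$, so these generators are cycles. It has a total of four disks at $x_9,x_{20},x_{22}$, which give
\[
\partial x_9=u_1x_7x_6,\qquad
\partial x_{20}=u_2+x_6(u_3+u_4x_{16}x_{19}),\qquad
\partial x_{22}=u_5+u_6x_{17}x_7
\]
for some units $u_i\in\Zt$. In homology, therefore, $[x_7][x_6]=0$, the class $[x_6]$ has a right inverse $\beta$, and the class $[x_7]$ has a left inverse $\alpha$. Hence $1=\alpha[x_7][x_6]\beta=0$.
\end{proof}

\subsection{The nonvanishing knot}

Let $V=\FF(z)$. Every $f\in V$ has the form $f_0^2+zf_1^2$: write $f$ as a fraction with square denominator, and separate the even and odd powers of $z$ in the numerator. Thus the derivative $f'=f_1^2$ is always a square, and we can define $\FF$-linear operators on $V$ by
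\[
F(f)=f^2,\qquad C(f)=\sqrt{f'}.
\]
These are the Frobenius map and the Cartier operator \cite{Cartier}, and $FC=d/dz$. We regard each $g\in V$ as the operator of multiplication by $g$. The two instances $(gf^2)'=g'f^2$ and $(zf)'+zf'=f$ of the product rule then become the operator identities
\begin{equation}\label{eq:product}
CgF=\sqrt{g'},\qquad FCz+zFC=1.
\end{equation}

\begin{prop}
The contact homology of $K_2$ over $\FF$ is nonzero.
\end{prop}

\begin{proof}
Define a unital algebra homomorphism $\rho:Ch(K_2)\to\mathrm{End}_{\FF}(V)$ by
\begin{gather*}
x_3\mapsto z,\qquad x_4\mapsto z^{-1}(1+F),\qquad x_5\mapsto(1+C)z^{-1},\qquad x_{13}\mapsto Cz,\\
x_{14},x_{20}\mapsto(1+z)F,\qquad x_{16}\mapsto(1+z)zF,\qquad x_{18}\mapsto F,
\end{gather*}
with all other generators sent to $0$. Put
\begin{equation}\label{eq:PQc}
P=1+x_3x_4,\qquad Q=1+x_5x_3,\qquad c=x_3+x_{14}x_{13}+x_{16}Q.
\end{equation}
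By Appendix \ref{app:K2}, once we discard the words containing a generator sent to $0$, the only nonzero differentials are
\begin{equation}\label{eq:d2}
\begin{gathered}
\partial x_{19}=P+cx_{18},\qquad \partial x_{21}=x_{14}+cx_{20},\qquad \partial x_{25}=1+c,\\
\partial x_7=x_4+x_5P,\qquad \partial x_{22}=Qx_{18},\qquad
\partial x_{23}=1+x_{13}x_{18},\qquad \partial x_{24}=1+Qx_{20}.
\end{gathered}
\end{equation}
We have $\rho(P)=F$, $\rho(Q)=C$, and
\[
\rho(c)=z+(1+z)(FCz+zFC)=1,
\]
so $\rho$ kills the first row of \eqref{eq:d2}. It sends the second row to
\[
z^{-1}+Cz^{-1}F,\qquad CF,\qquad 1+CzF,\qquad 1+C(1+z)F,
\]
and these vanish by \eqref{eq:product} with $g=z^{-1},\,1,\,z,\,1+z$ respectively. The Leibniz rule now gives $\rho\circ\partial=0$ on all of $Ch(K_2)$. Since $\rho(1)\neq0$, the element $1$ is not a boundary.
\end{proof}

\appendix

\section{Counting disks}

We list disks by cutting them along vertical lines, as in \cite[Section 2]{bordered}. Fix a vertical line which misses the crossings and cusps. For $i<j$, let $a_{ij}$ be the sum of the words of the \emph{half-disks} to its left. These are defined like disks, except that their two boundary paths start on the line, at strands $i$ and $j$. If the line is just to the left of a generator $q$ between strands $k$ and $k+1$, then $a_{k,k+1}$ lists the disks at $q$.

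Now move the line to the right, past a crossing $q$ at level $k$. A boundary path which meets $q$ either goes straight or turns around a single quadrant. So for $i<k$ and $j>k+1$ the new sums are
\begin{equation}\label{eq:rule}
\begin{aligned}
a'_{k,j}&=a_{k+1,j},&\qquad a'_{k+1,j}&=a_{k,j}+q\,a_{k+1,j},&\qquad a'_{k,k+1}&=0,\\
a'_{i,k+1}&=a_{i,k},& a'_{i,k}&=a_{i,k+1}+a_{i,k}\,q,
\end{aligned}
\end{equation}
and the other sums are unchanged. If the line instead passes a cusp $L_k$, then $a'_{k,k+1}=1$, every other sum with an index $k$ or $k+1$ is zero, and the remaining sums are renumbered along with their strands. These rules involve no cancellation, so they count the disks exactly and not only modulo $2$.

\section{The disks of the vanishing knot}\label{app:K1}

We work in the front \eqref{eq:front}, starting at a generator and moving the line leftward. Each row below lists the disks in terms of the sums $a_{ij}$ just to the left of the crossings or cusps named in that row. Write $w=1+x_{16}x_{19}$.
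{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l|l|l}
&\text{level}&\text{disks at }x_{20}&\text{disks at }x_{22}&\text{disks at }x_9\\ \hline
x_{20},x_{22}&&a_{12}&a_{56}&\\
x_{19},x_{18}&2,6&a_{13}+a_{12}x_{19}&a_{57}+a_{56}x_{18}&\\
x_{17},x_{16}&4,2&a_{12}w+a_{13}x_{19}&a_{47}+x_{17}a_{57}+(a_{46}+x_{17}a_{56})x_{18}&\\
x_{15}&5&a_{12}w+a_{13}x_{19}&a_{47}+x_{17}a_{67}+a_{45}x_{18}&\\
L_3&&a_{12}w&x_{17}a_{45}&\\
x_{11}&3&a_{12}w&x_{17}(a_{35}+x_{11}a_{45})&\\
x_9&2&(a_{13}+a_{12}x_9)w&x_{17}(a_{25}+x_9a_{35}+x_{11}a_{45})&a_{23}\\
x_8,x_7&4,1&a_{23}w&x_{17}(a_{14}+x_7a_{24}+x_9a_{34})&a_{13}+x_7a_{23}\\
x_6,x_5&3,5&(a_{24}+a_{23}x_6)w&x_{17}(a_{13}+x_7a_{23})&a_{14}+a_{13}x_6\\
&&&&\quad{}+x_7(a_{24}+a_{23}x_6)
\end{array}
\]
}%
To the left of $x_5$ the only nonzero sums are $a_{16}=a_{23}=a_{45}=1$. The three columns therefore equal $x_6w$, $x_{17}x_7$ and $x_7x_6$.

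On that same line, the disks at $x_6$ and $x_7$ are listed by $a_{34}=0$ and $a_{12}=0$. Just to the right of $L_3$, the disks at $x_{16}$ and $x_{17}$ are listed by $a_{23}=0$ and $a_{46}+a_{45}x_{15}=0$. Just to the right of $x_{16}$, the disks at $x_{19}$ are listed by $a_{23}=0$.

\section{The disks of the nonvanishing knot}\label{app:K2}

Here we move the line rightward through the plat $K_2$, keeping only the words in
\[
x_3,\ x_4,\ x_5,\ x_{13},\ x_{14},\ x_{16},\ x_{18},\ x_{20}.
\]
At any other crossing, \eqref{eq:rule} just deletes $a_{k,k+1}$ and exchanges the indices $k$ and $k+1$. Each row shows the matrix $\sum a_{ij}e_{ij}$ just to the right of the crossings named, where the $e_{ij}$ are matrix units and $P,Q,c$ are as in \eqref{eq:PQc}.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
&\text{level}&\sum a_{ij}e_{ij}\\ \hline
\text{left cusps}&&e_{12}+e_{34}+e_{56}\\
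x_1&4&e_{12}+e_{35}+e_{46}\\
x_2&5&e_{12}+e_{36}+e_{45}\\
x_3&3&e_{12}+e_{35}+x_3e_{45}+e_{46}\\
x_4&5&e_{12}+x_4e_{35}+e_{36}+Pe_{45}+x_3e_{46}\\
x_5&3&e_{12}+Pe_{35}+x_3e_{36}+\underline{(x_4+x_5P)}\,e_{45}+Qe_{46}\\
x_6,x_7&2,4&e_{13}+Pe_{24}+x_3e_{26}+Qe_{56}\\
x_8,x_9&1,3&Pe_{13}+x_3e_{16}+e_{24}+Qe_{56}\\
x_{10}&2&Pe_{12}+x_3e_{16}+e_{34}+Qe_{56}\\
x_{11},x_{12}&4,2&Pe_{13}+x_3e_{16}+e_{25}+Qe_{46}\\
x_{13}&5&Pe_{13}+x_3e_{15}+x_{13}e_{25}+e_{26}+Qe_{45}\\
x_{14},x_{15}&1,3&x_{13}e_{15}+e_{16}+Pe_{24}+(x_3+x_{14}x_{13})e_{25}+x_{14}e_{26}+Qe_{35}\\
x_{16},x_{17}&2,4&x_{13}e_{14}+e_{16}+Qe_{24}+ce_{34}+Pe_{35}+x_{14}e_{36}\\
x_{18}&4&x_{13}x_{18}e_{14}+x_{13}e_{15}+e_{16}+Qx_{18}e_{24}+Qe_{25}\\
&&\quad{}+\underline{(P+cx_{18})}\,e_{34}+ce_{35}+x_{14}e_{36}\\
x_{19},x_{20}&3,5&x_{13}x_{18}e_{13}+(1+x_{13}x_{20})e_{15}+x_{13}e_{16}+\underline{Qx_{18}}\,e_{23}\\
&&\quad{}+Qx_{20}e_{25}+Qe_{26}+\underline{(x_{14}+cx_{20})}\,e_{45}+ce_{46}\\
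x_{21},x_{22}&4,2&x_{13}x_{18}e_{12}+(1+x_{13}x_{20})e_{14}+x_{13}e_{16}+Qx_{20}e_{34}+Qe_{36}+ce_{56}
\end{array}
\]
}%
The differential of a crossing at level $k$ is the coefficient of $e_{k,k+1}$ in the preceding row. The only nonzero ones are underlined, and in order of appearance they belong to $x_7,x_{19},x_{22},x_{21}$. Adding $1$ to the coefficients of $e_{12},e_{34},e_{56}$ in the last row gives $\partial x_{23},\partial x_{24},\partial x_{25}$. This proves \eqref{eq:d2}.

As an independent check, both of our counts agree with the machine-computed differentials in the appendices of \cite{Sivek}, once the words containing removed or discarded generators are deleted there.

\end{document}
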